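\documentclass[aps,pre,onecolumn,10pt,amsmath,amssymb,amsfonts]{revtex4-2}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Fb}{\overline F}
\newcommand{\dd}{\mathrm d}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Finite bands enhance persistence in price-limited markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an exchange caps the daily return of a stock, part of the blocked
movement may be carried into the next session. A recent model of this
mechanism has been analyzed in the limit of an infinitely wide band, by
keeping a single dominant shock. For inverse-cubic tails, the resulting
probability that a limit close is repeated on the next day cannot exceed
$0.168$, whereas pooled market values reach $0.79$. We treat the same
model at finite band width. For a class of shocks that includes Student's
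$t$ laws with tail index at least $1.73$, we prove that the wide-band
persistence probability is a strict lower bound at every band width and
every nonzero retention. The persistence can come arbitrarily close to one.
We then expand the persistence probability, the mean response, and the
reversal probability to all orders in the inverse band width, with errors
that are uniform up to and including full retention. The leading order
proves the dominant-shock formulas. The first corrections, including the
contribution of a second extreme shock, are given explicitly. Persistence
above the wide-band value is thus a prediction of the model, and a retention
coefficient calibrated on that value is an upper bound.
\end{abstract}
\maketitle

\section{Introduction}

In systems driven by heavy-tailed noise, a rare event is usually the work
of one exceptional fluctuation. This single-big-jump principle gives the
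leading asymptotics of many problems in statistical physics and applied
probability~\cite{vezzani,foss}. Measurements, however, are made at finite
thresholds, where ordinary fluctuations and further large ones also
contribute. To compare a big-jump prediction with data, one needs to know on
which side of it the true value lies, and how far away.

Daily price limits are a case in point. An exchange confines the return of a
stock to a band $[-C,C]$, and the movement blocked on one day can reappear
on the next. Complete carry-over has long been used in econometrics to
estimate volatilities and regressions from limited prices~\cite{chou,wei}.
Das~\cite{das} recently proposed a model in which a fraction $\lambda<1$ of
the blocked movement is retained and the daily shocks have tail index $\nu$.
Using a single-dominant-shock argument, supported by simulations,
Ref.~\cite{das} obtained the $C\to\infty$ behavior of three observables on
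the day after a limit close: the mean return, the probability of closing at
the same limit (\emph{persistence}), and the probability of closing at the
other limit (\emph{reversal}). The limiting persistence is at most
$1-1/\zeta(\nu)$, and seven of the eight directional frequencies measured in
that work lie above this value. Finite-band corrections were left open.

Corrections to the big-jump principle are known in other settings. For
regularly varying variables, tail expansions exist for weighted
sums~\cite{bm} and for the maximum of a random walk with negative
drift~\cite{bmz}. They concern the far tail of a fixed process, and the
number of terms is limited by the number of finite moments. Recent work
gives a perturbation theory around the big jump for stretched-exponential
processes~\cite{bassanoni} and an exact hierarchy for sums of independent
variables~\cite{burov}. For nonlinear recursions with weak heavy-tailed
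noise, leading-order probabilities of rare events are available~\cite{wang}.
One-sided relatives of the price-limit model appear in queueing theory and
can be solved for special input distributions~\cite{bmr,blmp}. These results
do not cover the present problem, in which the recursion is two-sided and
the threshold that defines the rare event also enters the dynamics.

We obtain two results for the stationary process. The first,
Eq.~\eqref{eq:floor}, holds at every band width. Under a monotonicity
condition on the shock tail, and for $\nu\ge1.73$, the persistence is
strictly larger than its wide-band value. The second,
Eq.~\eqref{eq:main}, is an expansion of the stationary law to arbitrary
order in $1/C$, for every $\nu>1$ and uniformly in $0<\lambda\le1$. It is
not limited by the number of finite moments. Its first term proves the three
formulas of Ref.~\cite{das}, and its later terms supply their corrections.

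Section~\ref{sec:model} recalls the model, and Sec.~\ref{sec:stationary}
expresses the observables through one linear equation.
Section~\ref{sec:floor} proves the bounds at arbitrary band width.
Section~\ref{sec:expansion} constructs the wide-band expansion, which
Sec.~\ref{sec:observables} applies to the three observables.
Section~\ref{sec:data} revisits the published market data, and
Sec.~\ref{sec:conclusion} concludes. The error estimates and one explicit
calculation are in the appendices.

\section{Latent-state model}
\label{sec:model}

In the model of Ref.~\cite{das}, the latent return $X_t$, the realized
return $R_t$, and the hidden excess $L_t$ obey
\begin{align}
R_t=\operatorname{clip}(X_t,-C,C),\qquad L_t=X_t-R_t,\qquad
X_{t+1}=\epsilon_{t+1}+\lambda L_t ,
\label{eq:model}
\end{align}
where clipping maps a number to the nearest point of $[-C,C]$. The shocks
$\epsilon_t=s_\epsilon\xi_t$ are i.i.d., with scale $s_\epsilon$. We assume
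throughout that $\xi$ has an even density, unbounded support, and a finite
first moment. We allow $0<\lambda\le1$, so full retention is included. The
observables are the stationary quantities
\begin{align}
P_{++}=\Pr(X_{t+1}\ge C\mid X_t\ge C),\quad
P_{+-}=\Pr(X_{t+1}\le-C\mid X_t\ge C),\quad
m_+=\E[R_{t+1}\mid X_t\ge C].
\end{align}

For shocks with tail index $\nu>1$, the dominant-shock predictions as
$C\to\infty$ are~\cite{das}
\begin{align}
P_{++}\to1-\frac1\Z,\qquad \frac{m_+}{C}\to\mathcal M,\qquad
\frac{P_{+-}}{\Pr(\epsilon>C)}\to\Psi .
\label{eq:das}
\end{align}
With $B_j=\sum_{m=0}^j\lambda^{-m}$, $A_j=\lambda^jB_j$, and a Pareto
variable $V$ such that $\Pr(V>v)=v^{-\nu}$ for $v\ge1$, the constants are
\begin{align}
\Z(\lambda,\nu)=\sum_{j\ge0}B_j^{-\nu},\quad
\mathcal M=\sum_{j\ge0}\frac{B_j^{-\nu}}{\Z}\,
\E\min\{\lambda A_j(V-1),1\},\quad
\Psi=\sum_{j\ge0}\frac{B_j^{-\nu}}{\Z}\,
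\E\big\{[1+\lambda A_j(V-1)]^{-\nu}\big\}.
\label{eq:constants}
\end{align}
The sum $\Z$ increases continuously from $1$ to $\zeta(\nu)$ as $\lambda$
goes from $0$ to $1$.

From here on, $X_t$, $L_t$, and $\epsilon_t$ are measured in units of $C$.
The band is then $[-1,1]$, and
\begin{align}
\epsilon=\delta\,\xi,\qquad \delta\equiv s_\epsilon/C .
\end{align}
We write $f$ for the density of this rescaled shock,
$\Fb(x)=\Pr(\epsilon>x)$, $q=\Fb(1)$, and $y^+=\max(y,0)$.

\section{Stationary state}
\label{sec:stationary}

For $\lambda<1$ the recursion is a contraction, so its law converges to a
unique stationary law~\cite{das,diaconis}. For $\lambda=1$ we assume in
addition that $\Pr(|\epsilon|<1/2)>0$, which is automatic if $f>0$ or if
$\delta$ is small. From any bounded set, the chain $L_t$ then reaches $0$
within a fixed number of steps with probability bounded away from zero, and
it can stay at $0$. Moreover, given $L_t=\ell$, the mean of $|L_{t+1}|$ is
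$\E(|\ell+\epsilon|-1)^+=|\ell|-1+o(1)$ as $|\ell|\to\infty$. Foster's drift
criterion~\cite{meyn} therefore gives convergence to a unique stationary law
in this case too. In both cases uniqueness makes the law symmetric.

Let $u(x)=\Pr(X_t>x)$ for $x\ge1$, and let $P_+=u(1)$ be the probability of
an upper-limit close. The function $u$ is continuous and nonincreasing, and
it vanishes at infinity. The retained excess $Y=\lambda L_t$ exceeds
$y\ge0$ exactly when $X_t>Ty$, where
\begin{align}
Ty\equiv1+y/\lambda,\qquad T^jx=B_j+\lambda^{-j}(x-1).
\label{eq:T}
\end{align}
To any function $v$ on $[1,\infty)$ we associate the odd function
\begin{align}
\hat v(y)\equiv\sgn(y)\,v(T|y|).
\end{align}
By symmetry, $\Pr(Y>y)=\mathbf 1_{\{y<0\}}+\hat u(y)$ for $y\ne0$. Setting
$y=x-\epsilon$ and averaging over the fresh shock gives the linear equation
\begin{align}
u(x)=\Fb(x)+\E\,\hat u(x-\epsilon)
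=\Fb(x)+\int_0^\infty[f(x-y)-f(x+y)]\,u(Ty)\,\dd y,\qquad x\ge1 .
\label{eq:linear}
\end{align}

All three observables follow from $u$:
\begin{align}
P_{++}+P_{+-}&=1+2q-q/P_+,\label{eq:sumrule}\\
P_+P_{+-}&=\E[u(1)-\hat u(\epsilon-1);\ \epsilon>1],\label{eq:rev}\\
P_+m_+/C&=\int_0^\infty\hat u(y)\Pr(|y+\epsilon|<1)\,\dd y .\label{eq:resp}
\end{align}
Equation~\eqref{eq:sumrule} is the balance
$P_+=(1-2P_+)q+P_+P_{++}+P_+P_{+-}$, whose terms count arrivals from the
interior, the upper limit, and the lower limit. Equation~\eqref{eq:rev} is
$\Pr(0<Y\le-\epsilon-1)$ after the change $\epsilon\to-\epsilon$.
Equation~\eqref{eq:resp} holds because the function
$y\mapsto\E\operatorname{clip}(y+\epsilon,-1,1)$ vanishes at $0$ and has
derivative $\Pr(|y+\epsilon|<1)$.

If $f$ is strictly decreasing on $[0,\infty)$, the kernel in
Eq.~\eqref{eq:linear} is positive. Start the process at $L_0=0$. The
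survival functions of $X_1,X_2,\dots$ are then obtained by iterating the
right-hand side of that equation. They decrease in $x$, and $Ty$ decreases
in $\lambda$, so by induction they are nondecreasing in $\lambda$. The same
holds for their limit $u$, and one more use of Eq.~\eqref{eq:linear} makes
the increase strict. By Eq.~\eqref{eq:sumrule}, $P_{++}+P_{+-}$ is then
strictly increasing in $\lambda$ at every band width.

\section{Persistence at arbitrary band width}
\label{sec:floor}

\subsection{The wide-band value as a lower bound}

Suppose that, for some $\nu>1$,
\begin{align}
x^\nu\Fb(x)\ \text{is nondecreasing for } x\ge1 .
\label{eq:mono}
\end{align}
Student's $t$ shocks with $\nu$ degrees of freedom satisfy this condition
for every $\delta$. Indeed,
$x^{\nu+1}f(x)\propto[x^2/(\nu\delta^2+x^2)]^{(\nu+1)/2}$ is increasing, and
$x^\nu\Fb(x)=\int_1^\infty(xw)^{\nu+1}f(xw)\,w^{-\nu-1}\dd w$. The condition
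is also preserved by mixing over scales.

Our first result is the following. \emph{If Eq.~\eqref{eq:mono} holds and
$\Z=\Z(\lambda,\nu)\le2$, then}
\begin{align}
\frac1{1-P_{++}}>\Z+(2-\Z)\,q,\qquad\text{and hence}\qquad
P_{++}>1-\frac1\Z .
\label{eq:floor}
\end{align}
Since $\Z\le\zeta(\nu)$ and $\zeta(1.73)<2$, this covers every
$0<\lambda\le1$ when $\nu\ge1.73$.

To prove it, we first describe how a run of upper-limit closes begins. Let
\begin{align}
\phi(x)=\Pr(L_t\le0,\ X_{t+1}>x)=\E[\Fb(x+|Y|);\ Y\le0].
\end{align}
Stationarity gives $\phi(1)=P_+(1-P_{++})>0$. For $x\ge1$ and $y\ge0$,
condition~\eqref{eq:mono} implies
\begin{align}
\Fb(x+y)\ge\Big(\frac{1+y}{x+y}\Big)^{\nu}\Fb(1+y)\ge x^{-\nu}\Fb(1+y),
\end{align}
so that $\phi(x)\ge\phi(1)x^{-\nu}$. The remaining part of $u(x)$ is
$\Pr(Y>0,\,Y>x-\epsilon)=\mathcal Pu(x)$, where
\begin{align}
\mathcal Pv(x)\equiv\E\,v\big(T[(x-\epsilon)^+]\big).
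\end{align}
The function $U=u/\phi(1)$ therefore satisfies
\begin{align}
U(x)\ge x^{-\nu}+\mathcal PU(x),\qquad U(1)=\frac1{1-P_{++}} .
\label{eq:super}
\end{align}

We compare $U$ with the solution of the same relation without noise,
\begin{align}
U_0(x)\equiv\sum_{j\ge0}(T^jx)^{-\nu}=x^{-\nu}+U_0(Tx),\qquad U_0(1)=\Z .
\label{eq:U0}
\end{align}
The function $g(y)=U_0(Ty)$ is positive, decreasing, and convex on
$[0,\infty)$, with $g(0)=\Z$ and $g(1)=\Z-1$. Pairing the shocks $w$ and
$-w$ gives
\begin{align}
\mathcal PU_0(x)-U_0(Tx)
=\int_0^\infty f(w)\big[g((x-w)^+)+g(x+w)-2g(x)\big]\dd w .
\end{align}
For $w\le x$ the bracket is nonnegative by convexity. For $w>x\ge1$ it is
strictly larger than $g(0)-2g(1)=2-\Z$. The integral thus exceeds
$(2-\Z)\Fb(x)$. Together with Eqs.~\eqref{eq:super} and~\eqref{eq:U0}, this
shows that $d=U_0-U$ obeys
\begin{align}
d(x)<\mathcal Pd(x)-(2-\Z)\Fb(x)\le\mathcal Pd(x),\qquad x\ge1 .
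\label{eq:maxprinciple}
\end{align}
The function $d$ is continuous and vanishes at infinity. If it were positive
somewhere, it would attain its maximum at some $x_0$. Since $\mathcal P$ is
an average, we would have $\mathcal Pd(x_0)\le d(x_0)$, contrary to
Eq.~\eqref{eq:maxprinciple}. Hence $d\le0$. Using
Eq.~\eqref{eq:maxprinciple} once more at $x=1$ gives $d(1)<-(2-\Z)q$, which
is Eq.~\eqref{eq:floor}.

Two effects act in the same direction here. A run starts with an overshoot
that is stochastically at least as large as the Pareto overshoot of the
wide-band theory. The later shocks, although symmetric, lengthen runs on
average because $g$ is convex.

If $\Z>2$, choose $\lambda'<\lambda$ with $\Z(\lambda',\nu)=2$. Because $U$
is nonincreasing, the inequality in Eq.~\eqref{eq:super} remains true when
$\mathcal P$ is built with $\lambda'$, and the same argument gives
$P_{++}>1/2$. Note also that the proof uses nothing about the evolution of a
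negative excess. If the two limits have different retention coefficients,
Eq.~\eqref{eq:floor} holds at each limit with its own coefficient.

\subsection{Absence of a band-independent ceiling}

A run that has just started survives $n$ further days with probability at
least
\begin{align}
p_n=\Pr\Big[\sum_{i=1}^m\lambda^{m-i}(\xi_i-1/\delta)>0
\ \text{ for } 1\le m\le n\Big],\qquad p_0=1,
\end{align}
because its initial excess is positive. Classifying an upper-limit close by
the age of its run gives $P_+\ge\phi(1)\sum_np_n$, that is,
$(1-P_{++})^{-1}\ge\sum_np_n$. As $\lambda\to1$ and $\delta\to\infty$, each
$p_n$ tends to the probability that a symmetric random walk with continuous
steps stays positive for $n$ steps. By the Sparre Andersen
theorem~\cite{feller}, this probability is $4^{-n}\binom{2n}{n}$, whose sum
diverges. Fatou's lemma then gives
\begin{align}
P_{++}\to1\qquad\text{as }\lambda\to1,\ C/s_\epsilon\to0 .
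\label{eq:noceiling}
\end{align}

An upper bound valid for all $\lambda$ must therefore depend on the band.
One such bound follows from the Lindley recursion
$W_{t+1}=(W_t+\epsilon_{t+1}-1)^+$, which dominates $L_t^+$ when both start
at zero. Its stationary probability of being zero is $e^{-\Sigma}$, with
$\Sigma=\sum_{n\ge1}n^{-1}\Pr(\epsilon_1+\dots+\epsilon_n>n)$~\cite{feller}.
Thus $P_+\le1-e^{-\Sigma}$, and Eq.~\eqref{eq:sumrule} yields
\begin{align}
P_{++}\le1+2q-\frac{q}{1-e^{-\Sigma}} .
\end{align}

\section{Wide-band expansion to all orders}
\label{sec:expansion}

We now drop condition~\eqref{eq:mono} and let $\delta\to0$. Fix an order
$\Omega\ge\nu>1$ and assume that
\begin{align}
G(z)\equiv\Pr(\xi>z)=\sum_\alpha k_\alpha z^{-\alpha}+o(z^{-\Omega}),
\qquad z\to\infty .
\label{eq:tail}
\end{align}
The sum runs over finitely many exponents in $[\nu,\Omega]$, with
$k\equiv k_\nu>0$. We set $k_\alpha=0$ for all other exponents. No
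smoothness of the density is required. The case $\Omega=\nu$ follows from
the tail assumption of Ref.~\cite{das}. Student's $t$ laws satisfy
Eq.~\eqref{eq:tail} for every $\Omega$, with $\alpha=\nu,\nu+2,\dots$.

We rewrite Eq.~\eqref{eq:linear} as
\begin{align}
u(x)-u(Tx)=\Fb(x)+\mathcal Du(x),\qquad
\mathcal Dv(x)\equiv\E\,\hat v(x-\epsilon)-\hat v(x).
\label{eq:split}
\end{align}
The left-hand side is inverted by the sum over shock ages,
\begin{align}
\mathcal Sv(x)\equiv\sum_{j\ge0}v(T^jx).
\end{align}
Discarding $\mathcal D$ gives $P_+\simeq\sum_j\Fb(B_j)$, which is the
single-dominant-shock approximation. The operator $\mathcal D$ thus contains
everything that this approximation omits.

A Taylor expansion of $\mathcal D$ breaks down at the first divergent moment
of the shock. We continue past that order by the classical finite-part
method for asymptotic expansions of integrals~\cite{wong,estrada}. For even
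$n<\Omega$, let $\mu_n$ be the constant term of
$2\int_0^znt^{n-1}G(t)\,\dd t$ as $z\to\infty$, after powers of $z$ and
$\ln z$ are removed. For $n<\nu$ it is the moment $\E\,\xi^n$. Define also
\begin{align}
\psi_x(w)=\hat v(x+xw)+\hat v(x-xw)-2\hat v(x),\qquad
\mathcal R_\alpha v(x)=x^{-\alpha}\Pf\!\int_0^\infty w^{-\alpha}\,\dd\psi_x(w).
\label{eq:R}
\end{align}
The finite part $\Pf$ discards negative powers and the logarithm of a cutoff
at the singular point. If $\alpha$ is not an even integer, integration by
parts gives
$\mathcal R_\alpha v(x)=\alpha\Pf\int_{-\infty}^\infty
\hat v(y)|x-y|^{-\alpha-1}\dd y$. The truncation of $\mathcal D$ at order
$\Omega$ is
\begin{align}
\mathcal D_\Omega v(x)=
\sum_{\substack{2\le n<\Omega\\ n\ \mathrm{even}}}\frac{\delta^n}{n!}
\Big[\mu_n+2nk_n\ln\frac x\delta\Big]\hat v^{(n)}(x)
+\sum_{\alpha<\Omega}k_\alpha\delta^\alpha\,\mathcal R_\alpha v(x).
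\label{eq:DOmega}
\end{align}
The first sum describes shocks much smaller than the band. The second
describes one further shock comparable to the band, of either sign.

Our second result is the following. \emph{Let $r_*\ge0$ be an integer with
$\nu+(r_*+1)\min(2,\nu)>\Omega$, and define}
\begin{align}
u_0=\sum_\alpha k_\alpha\delta^\alpha\,\mathcal S[x^{-\alpha}],\qquad
u_{r+1}=\mathcal S\mathcal D_\Omega u_r,\qquad
\tilde u=\sum_{r=0}^{r_*}u_r .
\label{eq:recursion}
\end{align}
\emph{Then, under Eq.~\eqref{eq:tail},}
\begin{align}
\sup_{0<\lambda\le1}\ \sup_{x\ge1}\ x^{\nu-1}|u(x)-\tilde u(x)|
=o(\delta^\Omega),\qquad\delta\to0 .
\label{eq:main}
\end{align}
\emph{Substituting $\tilde u$ in Eqs.~\eqref{eq:sumrule}--\eqref{eq:resp}
gives expansions of $P_{++}$, $m_+/C$, and $P_{+-}/q$ with error
$o(\delta^{\Omega-\nu})$, uniformly in $\lambda$.} The proof is given in
Appendices~\ref{app:noise} and~\ref{app:error}.

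Each $u_r$ is a finite sum of powers of $\delta$ and $\ln\delta$ with
coefficients independent of $\delta$. For Student's $t$ shocks, the
observables therefore have complete asymptotic series in
$\delta^{2m+n\nu}$, with integers $m,n\ge0$. Logarithms occur only if $\nu$
is an even integer.

\section{Post-limit-close observables}
\label{sec:observables}

\subsection{Leading order}

For a term $v$ of $\tilde u$, Appendix~\ref{app:error} shows that the
right-hand sides of Eqs.~\eqref{eq:rev} and~\eqref{eq:resp} are expanded in
terms of
\begin{gather}
\Lambda_\alpha[v]=-\int_0^\infty\frac{\hat v'(y)}{(1+y)^{\alpha}}\,\dd y,
\qquad H[v]=\int_0^1\hat v(y)\,\dd y,\nonumber\\
H_\alpha[v]=\Pf\!\int_0^\infty
\frac{\hat v(1+w)-\hat v(|1-w|)}{w^{\alpha}}\,\dd w,
\label{eq:functionals}
\end{gather}
and of derivatives of $\hat v$ at $1$. Taking $\Omega=\nu$ and $r_*=0$ gives
$\tilde u=k\delta^\nu U_0$, so that
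\begin{align}
P_{++}\to1-\frac1\Z,\qquad\frac{m_+}C\to\frac{H[U_0]}\Z,\qquad
\frac{P_{+-}}q\to\frac{\Lambda_\nu[U_0]}\Z .
\end{align}
Since $T^{j+1}y=B_j[1+y/(\lambda A_j)]$, we have
$\hat U_0(y)=\sum_jB_j^{-\nu}\Pr[\lambda A_j(V-1)>y]$ for $y>0$. The last
two limits are therefore $\mathcal M$ and $\Psi$. This proves
Eq.~\eqref{eq:das}, uniformly in $0<\lambda\le1$. The uniformity holds even
though the far-tail amplitude of $X_t$, proportional to
$(1-\lambda^\nu)^{-1}$~\cite{das}, diverges at full retention. It also
follows that Eq.~\eqref{eq:floor} is sharp: for Student's $t$ shocks with
$\Z\le2$, the infimum of $P_{++}$ over all bands is exactly $1-1/\Z$.

\subsection{First corrections}

For Student's $t$ shocks,
\begin{align}
G(z)=kz^{-\nu}\big[1-bz^{-2}+O(z^{-4})\big],\qquad
k=\frac{\nu^{\nu/2-1}\,\Gamma(\frac{\nu+1}2)}{\sqrt\pi\,\Gamma(\frac\nu2)},
\qquad b=\frac{\nu^2(\nu+1)}{2(\nu+2)},
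\end{align}
and $\mu_2=\nu/(\nu-2)$ when $\nu>2$. Suppose that $\nu$ is not an even
integer, and put $\kappa=\min(4,2\nu)$. With $\Omega$ sufficiently large,
Eqs.~\eqref{eq:recursion} and~\eqref{eq:main} give
\begin{align}
\frac{u}{k\delta^\nu}=U_0+\delta^2U_2+k\delta^\nu U_*+O(\delta^\kappa),
\qquad
U_2=\mathcal S\Big[\frac{\mu_2}2\hat U_0''-bx^{-\nu-2}\Big],\qquad
U_*=\mathcal S\mathcal R_\nu U_0 .
\end{align}
Inserting
$\hat U_0''(x)=\nu(\nu+1)\sum_{i\ge1}\lambda^{-2i}(T^ix)^{-\nu-2}$ and
collecting terms of equal age yields
\begin{align}
U_2(x)=\sum_{j\ge0}\Big[\frac{\nu(\nu+1)\mu_2}{2}D_j-b\Big](T^jx)^{-\nu-2},
\qquad D_j=\sum_{i=1}^j\lambda^{-2i}.
\label{eq:U2}
\end{align}

We substitute these functions in Eqs.~\eqref{eq:sumrule}--\eqref{eq:resp},
use Eqs.~\eqref{eq:revexp} and~\eqref{eq:respexp}, and divide by $P_+$. The
result is
\begin{align}
P_{++}&=1-\frac1\Z+Q_2\delta^2+Q_*k\delta^\nu+O(\delta^\kappa),
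\label{eq:Ppp}\\
m_+/C&=\mathcal M+\mathcal M_2\delta^2+\mathcal M_*k\delta^\nu
+O(\delta^\kappa),\\
P_{+-}/(k\delta^\nu)&=\Psi+\Psi_2\delta^2+\Psi_*k\delta^\nu
+O(\delta^\kappa),
\end{align}
with coefficients
\begin{align}
Q_2&=\frac{b\Z+U_2(1)}{\Z^2},&
Q_*&=2-\Psi+\frac{U_*(1)}{\Z^2},\nonumber\\
\mathcal M_2&=\frac{H[U_2]+\frac12\mu_2\hat U_0'(1)-\mathcal MU_2(1)}\Z,&
\mathcal M_*&=\frac{H[U_*]+H_\nu[U_0]-\mathcal MU_*(1)}\Z,
\label{eq:coefficients}\\
\Psi_2&=\frac{\Lambda_\nu[U_2]-b\Lambda_{\nu+2}[U_0]-\Psi U_2(1)}\Z,&
\Psi_*&=\frac{\Lambda_\nu[U_*]-\Psi U_*(1)}\Z.\nonumber
\end{align}

The mechanism of the leading correction changes at $\nu=2$. For $\nu<2$ the
term of order $\delta^\nu$, due to a second extreme shock, comes first. For
$\nu>2$ the term of order $\delta^2$ comes first, and
\begin{align}
Q_2=\frac1{\Z^2}\sum_{j\ge1}B_j^{-\nu}
\Big[b\big(1-B_j^{-2}\big)+\frac{\nu(\nu+1)\mu_2}{2}\frac{D_j}{B_j^2}\Big]>0 .
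\end{align}
Its two parts measure the two effects found in Sec.~\ref{sec:floor}: the
larger initial overshoot, and the ordinary shocks that arrive during the
run.

\subsection{Inverse-cubic shocks at full retention}

The case $\nu=3$, $\lambda=1$ gives the largest wide-band persistence for
the tail index used in Ref.~\cite{das}. Appendix~\ref{app:cubic} shows that
$U_*(1)=-\zeta(3)^2$ in this case, so that
\begin{align}
P_{++}&=1-\frac1{\zeta(3)}
+\frac{18\,[\zeta(3)+5\zeta(4)-6\zeta(5)]}{5\,\zeta(3)^2}\,\delta^2
+\frac{2\sqrt3}{\pi}(1-\Psi)\,\delta^3+O(\delta^4)\nonumber\\
&\approx0.168+0.977\,\delta^2+0.59\,\delta^3 ,
\label{eq:cubic}\\
\frac{m_+}C&=\frac1{2\zeta(3)}
+\frac{9\,[12\zeta(5)-10\zeta(4)-\zeta(3)]}{10\,\zeta(3)^2}\,\delta^2
+O(\delta^3)\approx0.416+0.260\,\delta^2 .
\label{eq:cubicm}
\end{align}

\section{Comparison with stock-market data}
\label{sec:data}

For stocks on the National Stock Exchange of India, Ref.~\cite{das} reports
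pooled persistence frequencies $0.7885$, $0.4478$, $0.2674$, and $0.1452$ at
$C=2\%$, $5\%$, $10\%$, and $20\%$. The first three exceed
$1-1/\zeta(3)\approx0.168$ and could not be used for calibration. The last
was equated to $1-1/\Z(\lambda,3)$, giving $\lambda_{\rm eff}\approx0.942$.
The lower-limit frequency at $20\%$, $0.2045$, also exceeds $0.168$, and was
described there as lying above the upper bound of the symmetric model.

Our results change this interpretation. By Eqs.~\eqref{eq:floor}
and~\eqref{eq:noceiling}, the number $0.168$ is not an upper bound of the
model. With Student's $t$ shocks, $\nu=3$, and full retention, it is
exceeded at every band width. For orientation, the truncated
series~\eqref{eq:cubic} gives about $0.21$ at $\delta=0.2$, that is, for
$s_\epsilon=4\%$ in the widest band. The high observed frequencies are
therefore not in themselves evidence against independent symmetric shocks.

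The calibration also becomes one-sided. Suppose that the stocks have
Student's $t$ shocks with $\nu=3$, a common $\lambda$, and arbitrary
individual scales. The pooled persistence is a weighted average of the
individual ones, so it too exceeds $1-1/\Z(\lambda,3)$. Since $\Z$ increases
with $\lambda$, the data at $20\%$ imply $\lambda<0.942$, up to sampling
error.

This bias can be removed at any band width. The probability that an interior
close is followed by a limit close is exactly $2q$, which fixes $\delta$ for
a given $\nu$. By Sec.~\ref{sec:stationary}, the value of $P_{++}+P_{+-}$
then fixes $\lambda$ uniquely. The required counts of interior closes for
each band are not given in Ref.~\cite{das}, and we have not attempted a fit.
Finite-band effects cannot explain the observed difference between upper and
lower limits, since the model remains symmetric.

\section{Conclusion}
\label{sec:conclusion}

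We have analyzed the retained-excess model beyond the
single-dominant-shock approximation. For Student's $t$ shocks with
$\nu\ge1.73$, and for other shocks obeying the same tail condition, every
finite band has a higher persistence than the infinitely wide one. The
approach to the wide-band limit is described to all orders, uniformly in the
retention, by a recursion that separates ordinary shocks from additional
extreme ones.

Some questions remain. When $\Z>2$, which requires $\nu<1.73$, we have
proved only that the persistence exceeds $1/2$, and not that it exceeds
$1-1/\Z$. The expansion is asymptotic, and we have not evaluated the
constants in its error terms, so it should not be used for bands comparable
to the shock scale. Finally, both proofs use independent shocks. It would be
useful to know whether the lower bound survives volatility clustering.

\section*{Data availability}
No data were generated and no simulations were performed. All empirical
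values are quoted from Ref.~\cite{das}.

\appendix

\section{Expansion of the noise operator}
\label{app:noise}

In Appendices~\ref{app:noise} and~\ref{app:error}, Eq.~\eqref{eq:tail} is
assumed, $\delta\le1/2$, and $K$ denotes constants independent of $\delta$,
$\lambda$, and $x$.

\subsection{Average over a weak shock}

Let $N$ be the smallest even integer with $N\ge\Omega$. Let $\psi$ be a
function on $[0,\infty)$ with finite total variation $\mathrm{TV}(\psi)$.
Suppose that on $[0,1/2]$ it agrees with a smooth even function that
vanishes at $0$. Write $c_n=\psi^{(n)}(0)/n!$, and let $\|\psi\|$ be its
$C^N$ norm on $[0,1/2]$. Below, sums over $n$ run over even integers with
$2\le n<\Omega$, and sums over $\alpha$ run over $\alpha<\Omega$. We claim
that, for $0<\eta\le1/2$,
\begin{align}
\E[\psi(\eta\xi);\,\xi>0]
&=\sum_nc_n\eta^n\Big[\frac{\mu_n}2+nk_n\ln\frac1\eta\Big]
+\sum_\alpha k_\alpha\eta^\alpha\Pf\!\int_0^\infty w^{-\alpha}\dd\psi(w)
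+\mathrm{Rem},\nonumber\\
|\mathrm{Rem}|&\le K\eta^\Omega\big[\|\psi\|\,|\ln\eta|+\mathrm{TV}(\psi)\big],
\label{eq:lemma}
\end{align}
where $K$ depends only on $G$ and $\Omega$.

By Fubini's theorem, the left-hand side is
$\int_0^\infty G(w/\eta)\,\dd\psi(w)$. On $[0,1/2]$, Taylor's theorem gives
$\psi'(w)=\sum_nnc_nw^{n-1}+\omega(w)$ with
$|\omega(w)|\le\|\psi\|w^{N-1}$. Put $I_\beta(z)=z^\beta/\beta$ for
$\beta\ne0$, and $I_0(z)=\ln z$. Then
\begin{align}
\Pf\!\int_0^\infty w^{-\alpha}\dd\psi
=\sum_nnc_nI_{n-\alpha}(\tfrac12)
+\int_0^{1/2}w^{-\alpha}\omega(w)\,\dd w
+\int_{1/2}^\infty w^{-\alpha}\dd\psi .
\label{eq:Pf}
\end{align}
The difference $G_1(z)=G(z)-\sum_\alpha k_\alpha z^{-\alpha}$ is bounded by
$Kz^{-\Omega}$ for $z\ge1$. For $z\le1$ it is bounded by $Kz^{-\beta}$ with
some $\beta<\Omega$. We treat the three parts of $\dd\psi$ in turn.

For the polynomial part, the definition of $\mu_n$ gives, for $z\ge1$,
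\begin{align}
\int_0^znt^{n-1}G(t)\,\dd t
=\frac{\mu_n}2+n\sum_\alpha k_\alpha I_{n-\alpha}(z)+O(z^{n-\Omega}).
\end{align}
Setting $z=1/(2\eta)$ and multiplying by $\eta^n$, we find
\begin{align}
\int_0^{1/2}nw^{n-1}G(w/\eta)\,\dd w
=\eta^n\Big[\frac{\mu_n}2+nk_n\ln\frac1\eta\Big]
+n\sum_\alpha k_\alpha\eta^\alpha I_{n-\alpha}(\tfrac12)+O(\eta^\Omega).
\end{align}
In the part containing $\omega$, replacing $G$ by
$\sum_\alpha k_\alpha z^{-\alpha}$ costs at most
\begin{align}
K\|\psi\|\Big[\int_0^\eta(w/\eta)^{-\beta}w^{N-1}\dd w
+\eta^\Omega\int_\eta^{1/2}w^{N-\Omega-1}\dd w\Big]
\le K\|\psi\|\,\eta^\Omega|\ln\eta| .
\end{align}
On $w>1/2$, the same replacement costs at most
$K\eta^\Omega\,\mathrm{TV}(\psi)$. Adding the three parts and using
Eq.~\eqref{eq:Pf} proves Eq.~\eqref{eq:lemma}.

\subsection{Bounds uniform in the retention}

Let $\mathcal E_\beta$ be the class of smooth functions $v$ on $[1,\infty)$,
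possibly depending on $\lambda$, such that
$|v^{(l)}(x)|\le K_lx^{-\beta-l}$ for every $l\ge0$, with $K_l$ independent
of $\lambda$. Equivalently, $(x\partial_x)^lv=O(x^{-\beta})$ for every $l$,
uniformly in $\lambda$. We need three facts.

(i) \emph{$\mathcal S$ maps $\mathcal E_\nu$ into $\mathcal E_{\nu-1}$.}
Equation~\eqref{eq:T} gives $T^jx\ge\lambda^{-j}x$ and $T^jx\ge x+j$. Hence,
for $v\in\mathcal E_\nu$,
\begin{align}
|(\mathcal Sv)^{(l)}(x)|\le K_l\sum_j\lambda^{-jl}(T^jx)^{-\nu-l}
\le K_lx^{-l}\sum_j(x+j)^{-\nu}\le\frac{\nu K_l}{\nu-1}\,x^{1-\nu-l}.
\end{align}

(ii) \emph{If $v\in\mathcal E_{\nu-1}$, then the coefficients of the powers
of $\delta$ and $\ln\delta$ in $\mathcal D_\Omega v$ belong to
$\mathcal E_\nu$.} Since $|y|/\lambda\le T|y|$ and $1+|y|\le T|y|$, we have
for $y\ne0$
\begin{align}
|y^l\hat v^{(l)}(y)|\le K_l(1+|y|)^{1-\nu},\qquad
\mathrm{TV}(\hat v)=2|v(1)|+2\int_1^\infty|v'|\,\dd x\le K .
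\label{eq:vhat}
\end{align}
For $n\ge2$, both $\hat v^{(n)}(x)$ and $\hat v^{(n)}(x)\ln x$ therefore lie
in $\mathcal E_\nu$. To treat $\mathcal R_\alpha$, integrate the last term
of Eq.~\eqref{eq:Pf} by parts. This shows that the finite part is a linear
functional bounded by $K(\|\psi\|+\sup|\psi|)$. The function
$(x\partial_x)^l\psi_x$ is obtained from $\psi_x$ by replacing $\hat v$ with
$(y\partial_y)^l\hat v$. By Eq.~\eqref{eq:vhat}, it is bounded in this norm
uniformly in $x$ and $\lambda$, for every $l$. We may thus differentiate
under the functional, and
$\mathcal R_\alpha v\in\mathcal E_\alpha\subset\mathcal E_\nu$.

(iii) \emph{If $v\in\mathcal E_{\nu-1}$, then}
\begin{align}
|\mathcal Dv(x)-\mathcal D_\Omega v(x)|
\le K\delta^\Omega|\ln\delta|\,x^{-\nu}.
\label{eq:Drem}
\end{align}
Indeed, symmetry gives $\mathcal Dv(x)=\E[\psi_x(\eta\xi);\,\xi>0]$ with
$\eta=\delta/x$. The Taylor coefficients of $\psi_x$ are
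$c_n=2x^n\hat v^{(n)}(x)/n!$, so the two sums in Eq.~\eqref{eq:lemma} equal
$\mathcal D_\Omega v(x)$. By Eq.~\eqref{eq:vhat},
$\|\psi_x\|\le Kx^{1-\nu}$ and $\mathrm{TV}(\psi_x)\le K$. The bound follows
because $x^{1-\nu}\ln x$ is bounded and $\Omega\ge\nu$.

\section{Error of the wide-band expansion}
\label{app:error}

\subsection{Stationary survival function}

By facts (i) and (ii), each $u_r$ is a finite sum of terms
$\delta^\gamma(\ln\delta)^lv$, with $v\in\mathcal E_{\nu-1}$ independent of
$\delta$, $\gamma\ge\nu+r\min(2,\nu)$, and $l\le r$. Since
$\mathcal Sv(x)-\mathcal Sv(Tx)=v(x)$, Eq.~\eqref{eq:recursion} gives
\begin{align}
\tilde u(x)-\tilde u(Tx)=\sum_{\alpha\le\Omega}k_\alpha(\delta/x)^\alpha
+\mathcal D_\Omega(\tilde u-u_{r_*})(x).
\end{align}
Subtracting this from Eq.~\eqref{eq:split}, we see that the error
$\Delta=u-\tilde u$ satisfies
\begin{align}
\Delta(x)-\E\,\hat\Delta(x-\epsilon)
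=\Big[\Fb(x)-\sum_{\alpha\le\Omega}k_\alpha(\delta/x)^\alpha\Big]
+(\mathcal D-\mathcal D_\Omega)\tilde u(x)+\mathcal D_\Omega u_{r_*}(x).
\end{align}
Each term on the right is $o(\delta^\Omega)\,x^{-\nu}$, uniformly in $x$ and
$\lambda$. For the first, this follows from Eq.~\eqref{eq:tail}. For the
second, it follows from Eq.~\eqref{eq:Drem} and $\gamma\ge\nu$. For the
third, it follows from fact (ii) and the choice of $r_*$. There is thus a
positive $\rho=o(\delta^\Omega)$, independent of $\lambda$, such that
\begin{align}
|\Delta(x)|\le\mathcal A|\Delta|(x)+\rho\,x^{-\nu},\qquad
\mathcal Av(x)\equiv\E\,v(T|x-\epsilon|).
\label{eq:residual}
\end{align}

To turn this small residual into a small error, consider $h(x)=x^{1-\nu}$.
Since $\lambda\le1$, we have
$\mathcal Ah(x)\le\E(1+|x-\epsilon|)^{1-\nu}$. On $|\epsilon|\le x/2$ we
apply the mean value theorem, and on $|\epsilon|>x/2$ we bound the integrand
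by one. This gives
\begin{align}
\mathcal Ah(x)\le(1+x)^{1-\nu}+(\nu-1)(x/2)^{-\nu}\,\delta\,\E|\xi|
+2G\Big(\frac{x}{2\delta}\Big)\le(1+x)^{1-\nu}+K\delta\,x^{-\nu}.
\end{align}
On the other hand, $x^{1-\nu}-(1+x)^{1-\nu}\ge(\nu-1)(2x)^{-\nu}$. For all
$\delta$ below a threshold independent of $\lambda$, it follows that
\begin{align}
\mathcal Ah(x)\le h(x)-c_0x^{-\nu},\qquad c_0=(\nu-1)2^{-\nu-1}.
\end{align}
Together with Eq.~\eqref{eq:residual}, this shows that
$d=|\Delta|-(2\rho/c_0)h$ obeys $d\le\mathcal Ad-\rho x^{-\nu}<\mathcal Ad$.
The function $d$ is continuous and vanishes at infinity, and $\mathcal A$ is
an average. As in Sec.~\ref{sec:floor}, $d$ cannot have a positive maximum.
Hence $|\Delta(x)|\le(2\rho/c_0)x^{1-\nu}$, which is Eq.~\eqref{eq:main}.

\subsection{Observables}

Replacing $u$ by $\tilde u$ in Eq.~\eqref{eq:rev} changes its right-hand
side by at most $2q\sup|\Delta|=o(\delta^{\Omega+\nu})$. For
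$v\in\mathcal E_{\nu-1}$, Fubini's theorem and Eqs.~\eqref{eq:tail}
and~\eqref{eq:vhat} give
\begin{align}
\E[v(1)-\hat v(\epsilon-1);\,\epsilon>1]
=-\int_0^\infty\Fb(1+y)\,\hat v'(y)\,\dd y
=\sum_{\alpha\le\Omega}k_\alpha\delta^\alpha\Lambda_\alpha[v]
+o(\delta^\Omega).
\label{eq:revexp}
\end{align}

The same replacement in Eq.~\eqref{eq:resp} costs at most
$\sup|\Delta|=o(\delta^\Omega)$, because
$\int_0^\infty\Pr(|y+\epsilon|<1)\,\dd y=1$. For $v\in\mathcal E_{\nu-1}$,
let $J(y)=\sgn(y)\int_0^{|y|}\hat v$. The integral in Eq.~\eqref{eq:resp},
with $v$ in place of $u$, equals
\begin{align}
\E\big[J((1-\epsilon)^+)-J((-1-\epsilon)^+)\big]=\E\,J(1-\epsilon)
=H[v]+\E[\chi(\delta\xi);\,\xi>0],
\end{align}
where $\chi(w)=J(1+w)+J(1-w)-2J(1)$ and we have used the symmetry of
$\epsilon$. Here $\chi'(w)=\hat v(1+w)-\hat v(|1-w|)$, so
Eq.~\eqref{eq:vhat} bounds both $\|\chi\|$ and $\mathrm{TV}(\chi)$ by $K$.
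Equation~\eqref{eq:lemma} then gives
\begin{align}
\E\,J(1-\epsilon)=H[v]
+\sum_{\substack{2\le n<\Omega\\ n\ \mathrm{even}}}\frac{\delta^n}{n!}
\Big[\mu_n+2nk_n\ln\frac1\delta\Big]\hat v^{(n-1)}(1)
+\sum_{\alpha<\Omega}k_\alpha\delta^\alpha H_\alpha[v]
+O(\delta^\Omega|\ln\delta|).
\label{eq:respexp}
\end{align}

Every term of $\tilde u$ carries a factor $O(\delta^\nu)$. We have therefore
expanded $P_+$ and $P_+m_+/C$ with error $o(\delta^\Omega)$, and $P_+P_{+-}$
with error $o(\delta^{\Omega+\nu})$. Finally, $q\sim k\delta^\nu$ and
$P_+=k\delta^\nu[\Z+o(1)]$ with $\Z\ge1$. Division and
Eq.~\eqref{eq:sumrule} give $m_+/C$, $P_{+-}/q$, and $P_{++}$ with error
$o(\delta^{\Omega-\nu})$, uniformly in $\lambda$.

\section{Coefficients for inverse-cubic shocks}
\label{app:cubic}

For $\nu=3$ and $\lambda=1$, we have $k=2\sqrt3/\pi$, $b=18/5$, $\mu_2=3$,
$T^jx=x+j$, and $D_j=j$. Equation~\eqref{eq:U2} becomes
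$U_2(x)=18\sum_{j\ge0}(j-\frac15)(x+j)^{-5}$. Termwise summation and
integration give
\begin{gather}
U_2(1)=18\zeta(4)-\tfrac{108}5\zeta(5),\qquad H[U_0]=\tfrac12,\nonumber\\
H[U_2]=\tfrac92[\zeta(4)-1]-\tfrac9{10},\qquad
\hat U_0'(1)=-3[\zeta(4)-1].
\end{gather}
With Eq.~\eqref{eq:coefficients}, these yield the $\delta^2$ terms of
Eqs.~\eqref{eq:cubic} and~\eqref{eq:cubicm}.

For the two-shock term, $\hat U_0(y)=\sgn(y)\sum_{c\ge1}(|y|+c)^{-3}$, so
that
\begin{align}
U_*(1)=\sum_{a,c\ge1}[W_-(a,c)-W_+(a,c)],\qquad
W_\pm(a,c)=3\Pf\!\int_0^\infty\frac{\dd y}{(y+c)^3(y\pm a)^4}.
\end{align}
The integrand of $W_+(a,c)+W_+(c,a)$ is a total derivative, and this sum
equals $(ac)^{-3}$. For $W_-$, partial fractions with $\sigma=a+c$ give
\begin{align}
W_-(a,c)=\frac3{2c^2\sigma^4}+\frac{12}{c\,\sigma^5}-\frac1{a^3\sigma^3}
-\frac9{2a^2\sigma^4}-\frac{18}{a\,\sigma^5}+\frac{30}{\sigma^6}\ln\frac ac ,
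\end{align}
and therefore
\begin{align}
W_-(a,c)+W_-(c,a)=-\frac{a^{-3}+c^{-3}}{\sigma^3}
-\frac{3(a^{-2}+c^{-2})}{\sigma^4}-\frac{6(a^{-1}+c^{-1})}{\sigma^5}
=-\frac1{(ac)^3}.
\end{align}
Both double series converge absolutely. Symmetrizing in $a$ and $c$ gives
$U_*(1)=-\zeta(3)^2$, and hence $Q_*=1-\Psi$. Lastly,
\begin{align}
\Psi=\frac1{\zeta(3)}\sum_{a\ge1}W_+(a,1)
=\frac{0.5+0.0444+0.0103+0.0036+0.0016+\cdots}{\zeta(3)}\approx0.468,
\end{align}
which gives the last coefficient in Eq.~\eqref{eq:cubic}.

\end{document}
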